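\documentclass[eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Exact Wave Statistics in Chaotic Ray Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the short-wavelength statistics of the field scattered by a sinusoidal conductor under an exponentially graded dielectric. Using the Ax--Schanuel theorem, we prove that the phases of all rays are asymptotically independent and uniform, for every value of the geometrical parameters. No ergodicity, hyperbolicity or genericity is assumed. This gives the exact limit law of the Floquet amplitudes and, with arbitrarily weak absorption, of the internal field. These laws are not Gaussian at any fixed geometry. Berry's Gaussian wave and Lambert's law are proved to emerge in a further limit of thick layers and high contrast.
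\end{abstract}

\maketitle

\section{Introduction}

Short waves in a ray-chaotic environment are usually modelled as sums of plane waves with independent, uniform phases. Berry's conjecture \cite{Berry} adds that the sum is a Gaussian field with autocorrelation $J_0$. Since the boundary value problem is deterministic, even the independence of the phases needs proof.

Castaldi, Fiumara, Galdi, Pierro and Pinto \cite{Castaldi} proposed a test case with both guided and scattered rays: an undulated conductor coated by a dielectric whose index grows exponentially with depth. Their simulations showed evenly distributed phases of the Floquet amplitudes and an internal autocorrelation close to $J_0$. They inferred that Berry's conjecture holds as the wavelength tends to zero. The later study \cite{Felsen} also draws its conclusions from computed solutions.

Ray expansions of scattering states are known without trapping \cite{Vainberg}, and for hyperbolic trapping under a pressure condition or a resolvent bound \cite{Ing}. Averaged quadratic statistics are known when the trapped set has measure zero \cite{DG}. Value distributions require more, namely the absence of integer relations among the phases. This has been obtained from arithmetic on the torus \cite{Bourgain} and from {\em genericity} in chaotic systems \cite{IngNodal,IR}. The closest result is that of Ingremeau and Rivera \cite{IR}, for generic Lagrangian states in negative curvature. None of these covers the model of \cite{Castaldi}, whose shape is prescribed and whose rays are not known to be ergodic or hyperbolic.

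In this paper we find the limit laws for that model, with a sinusoidal mirror and arbitrary parameters. The exact field is distributed as a ray sum with {\em independent} phases (Theorem 1). This proves the phase statistics observed in \cite{Castaldi}. It also shows that Gaussian statistics are only approximate at fixed geometry. Theorem 2 gives a limit in which they become exact.

The new ingredient is the use of functional transcendence in place of genericity. The reflection laws are algebraic in $e^{ix}$, $e^{i\gamma x}$ and $e^{\gamma b\cos x}$, where $x$ runs over the bounce points, and Ax's theorem \cite{Ax} leaves no room for further relations. Transcendence has been used for other billiard questions: Schanuel's conjecture for the semiclassical spectrum of the disk \cite{CF}, and transcendence degrees for periodic orbits \cite{Ivrii}.

\section{Ray Tracing}

We scale the period to $a=2\pi$. The index is $n=1$ for $z>0$. The layer and the mirror are given by
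\beq
n(z)=e^{-\gamma z},\quad \gamma=\frac{\ln n_f}{h}>0,\qquad
z=\zeta(x)=-h+b(1+\cos x),\quad 0<2b<h .
\eeq
One period of the layer is denoted by $D$. The incidence angle is $\theta\neq0$, and $s=\sin\theta$. Rays are labelled by their entry abscissa $y$.

A ray is {\em regular} if it leaves the layer after finitely many bounces and meets the mirror and the interface transversally. Regular rays fill open intervals of $y$, on which all ray data are analytic. We call $\theta\ne0$ {\em admissible} if almost every $y$ is regular. Almost every $\theta$ is admissible, by Poincar\'e recurrence for the billiard obtained by closing $D$ with a lid at $z=0$.

The classical map $w=ne^{i\gamma x}$ satisfies $|dw|=\gamma n|d{\bf r}|$ and turns rays into straight lines. Write the ray direction as $\xi=(\sin\eta,-\cos\eta)$. Then $n\sin\eta$ and $\phi=\gamma x+\eta$ are constant between bounces.

Let $x_l$ be the abscissa of bounce $l$ and $\eta_l$ the arrival angle. Put $n_l=n(\zeta(x_l))$ and $\alpha_l=\alpha(x_l)$, where $\alpha=\arctan\zeta'$. Let $s_l$ be the value of $n\sin\eta$ after the bounce, with $s_0=s$. With angles taken modulo $2\pi$,
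\beq
s_{l-1}=n_l\sin\eta_l,\qquad s_l=n_l\sin(\eta_l-2\alpha_l),\qquad
\eta_{l+1}=\pi+2\alpha_l-\eta_l-\gamma(x_{l+1}-x_l).
\label{map}
\eeq
Set $\epsilon_l=(-1)^{l-1}$, $\beta_l=\epsilon_l\eta_l$ and $\beta_l^+=\beta_l-2\epsilon_l\alpha_l$. Then
\beq
\beta_{l+1}=\beta_l^++\epsilon_l\gamma(x_{l+1}-x_l)+\pi .
\label{beta}
\eeq

For a finite set ${\cal X}$ of real analytic functions, let $K_0$ be the field generated over $\mathbb C$ by the $e^{ix}$, $x\in{\cal X}$. Let $K$ be the field generated by the $x$, $e^{ix}$ and $e^{i\gamma x}$. Note that $e^{2i\alpha(x)}=(1-ib\sin x)/(1+ib\sin x)$ lies in $K_0$.

Take for ${\cal X}$ the bounce abscissae, and put $Z=e^{i\eta_1}$. By (\ref{beta}), each $e^{i\beta_l}$ and $e^{i\beta_l^+}$ is $Z$ times an element of $K$. Therefore
\beq
s_l=s\prod_{\nu\le l}\frac{\sin\beta_\nu^+}{\sin\beta_\nu}=Q_l(Z),\qquad
n_l=\frac{\epsilon_lQ_{l-1}(Z)}{\sin\beta_l}=N_l(Z),
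\label{QN}
\eeq
where $Q_l$ and $N_l$ are rational functions over $K$. Each $N_l$ has a simple zero at $0$. Each $Q_l$ is even, and
\beq
Q_l(0)=s\,\omega,\qquad Q_l(\infty)=s/\omega,\qquad
\omega=\prod_{\nu\le l}e^{2i\epsilon_\nu\alpha_\nu}.
\label{omega}
\eeq
If the ray leaves after $m$ bounces, at abscissa $X$ and angle $\vartheta$ from the upward vertical, then
\beq
t:=\sin\vartheta=Q_m(Z),\qquad e^{i\gamma X}=Ce^{i\vartheta}Z^{-\epsilon_m},\quad C\in K .
\label{exit}
\eeq
Throughout this section, equalities are identities between functions.

\medskip\noindent{\bf Ax's theorem} \cite{Ax}. {\em If analytic functions $u_1,\dots,u_N$ on a connected domain are linearly independent over $\mathbb Q$ modulo constants, then the transcendence degree of $\mathbb C(u_1,e^{u_1},\dots,u_N,e^{u_N})$ is at least $N$ plus the rank of their Jacobian matrix.}

\medskip\noindent{\bf Lemma 1.} {\em Let ${\cal X}$ be defined on a connected open subset of $\mathbb R^d$, and let $f=(f_1,\dots,f_d)$ be analytic with Jacobian not identically zero. Suppose that every $n(\zeta(x))$, $x\in{\cal X}$, is algebraic over $K(f)$. Then:

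(i) $f_1,\dots,f_d$ are algebraically independent over $K$;

(ii) cosines $\cos x$ that are linearly independent over $\mathbb Q$ modulo constants are algebraically independent;

(iii) if $\psi$ is a rational combination of the $\gamma x$ and $e^{i\psi}\in K_0$, then $\psi$ is a rational combination of the $x$, up to a constant.}

\smallskip\noindent{\em Proof.} Let $d_0,d_1,d_2$ be the dimensions, modulo constants, of the rational spans of $\{x\}$, $\{x,\gamma x\}$ and $\{\cos x\}$. The field $K_0$ has transcendence degree at most $d_2$. Adjoining the $e^{i\gamma x}$ adds at most $d_1-d_0$, adjoining the $x$ at most $d_0$, and adjoining $f$ at most $d$. The total is at most $d_1+d_2+d$.

Apply Ax's theorem to $d_1$ independent exponents among $ix,i\gamma x$ and $d_2$ among $\gamma b\cos x$. They are jointly independent, the first group being imaginary and the second real. If their Jacobian has rank $r$, they and their exponentials generate a field of degree at least $d_1+d_2+r$. The gradients of its elements span only $r$ dimensions, so $f$ adds at least $d-r$. All these functions are algebraic over $K(f)$. Hence each of the four upper bounds is attained, which gives (i)--(iii). $\square$

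\medskip
Suppose in addition that the cosines are nonconstant and that
\beq
\cos x=\lambda\cos x'+{\rm const},\quad \lambda\in\mathbb Q,\quad x,x'\in{\cal X}
\qquad\Longrightarrow\qquad\lambda=1 .
\label{F}
\eeq
By (ii), the cosines are polynomials of degree one in independent variables, with rational linear parts. For distinct cosines the polynomials $1\pm\cos x$ are pairwise non-proportional. Indeed, by (\ref{F}), proportionality would require $\cos x=\cos x'\pm2$, which is impossible for nonconstant real $x$. So no product of distinct functions $1-\cos^2x$ is a square, and their square roots can be changed in sign independently.

Each cosine therefore has a {\em flip}: an automorphism of $K_0$ that inverts $e^{ix}$ and $e^{2i\alpha(x)}$ for the $x$ having that cosine, and fixes them for all other $x$. Flips commute.

\medskip\noindent{\bf Lemma 2.} {\em On an interval of regular rays, $Z$ is transcendental over $K$, and the $\cos x_l$ are nonconstant and pairwise distinct. No two of the angles $\beta_1,\beta_1^+,\dots,\beta_m,\beta_m^+$ coincide modulo $\pi$. Hence the sines in (\ref{QN}), as functions of $Z$, have no common zeros.}

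\smallskip\noindent{\em Proof.} If $Z$ were constant, so would be $n_1$, $x_1$ and $\gamma y=\gamma x_1+\eta_1-\theta$. Thus $Z$ is nonconstant. If none of $s_0,\dots,s_{l-1}$ vanishes identically, (\ref{QN}) is valid up to bounce $l$. Lemma 1 with $f=Z$ then makes $Z$ transcendental over the field of those bounces, so $s_l\not\equiv0$. By induction, Lemma 1 applies to the whole ray.

Since $N_l$ is nonconstant, so is $x_l$. A relation as in (\ref{F}) gives $N_l=C N_{l'}^{\lambda}$, and the orders at $0$ give $\lambda=1$. So flips exist.

Let $J$ be the set of bounces lying between two of the listed angles. If $J$ is empty, they differ by $\pi\pm\gamma(x_{l+1}-x_l)$. A segment on a line missing $w=0$ subtends an angle in $(0,\pi)$, so this difference is not a multiple of $\pi$.

Next suppose that $J$ is nonempty and its cosines are distinct. A constant difference would give $2\sum_J\epsilon_l\alpha_l=\psi+{\rm const}$, with $\psi$ an integer combination of the $\gamma x_l$. By (iii), a positive power of $\prod_Je^{2i\epsilon_l\alpha_l}$ would be a constant times a monomial in the $e^{\pm ix_l}$. Dividing this identity by its image under the flip of one $l\in J$ gives $e^{iP\alpha(x_l)}=e^{iP'x_l}$, with integers $P\neq0$ and $P'$. This is false, because $\alpha$ is not affine on any interval.

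It remains to show that the cosines are distinct. Suppose $\cos x_l=\cos x_{l'}$ with $l'-l>0$ minimal. Then
$$1=N_{l'}/N_l=\pm\prod_{l\le\nu<l'}\sin\beta_\nu^+/\sin\beta_{\nu+1}.$$
The bounces strictly between $l$ and $l'$ have distinct cosines. By the two cases above, no denominator cancels the zeros of $\sin\beta_l^+$, a contradiction. $\square$

\medskip
In particular $t$, all $x_l$ and all leg directions $\phi$ are nonconstant functions of $y$. So is $X$, since otherwise (\ref{exit}) would give $Q_m$ a pole at $0$.

We now compare different rays. An {\em exit branch} is an analytic local inverse $y_j(t)$ of $t(y)$, taken modulo $2\pi$. An {\em internal branch} is an analytic function $y_j({\bf r})$ on a disk in $D$, whose ray is regular and reaches ${\bf r}$ after a given number $m_j\geq0$ of bounces. With $L_j$ the optical length, the respective phases satisfy
\beq
W_j(t)=sy_j+L_j-tX_j,\quad W_j'=-X_j;\qquad
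S_j({\bf r})=sy_j+L_j,\quad\nabla S_j=n\xi_j .
\eeq

\noindent{\bf Proposition.} {\em Let $\nu_j$ be finitely many integers, not all zero. For distinct exit branches over an interval, $\sum\nu_jW_j''\not\equiv0$. For distinct internal branches over a disk, $\sum\nu_j\nabla S_j\not\equiv0$.}

\smallskip\noindent{\em Proof. Step 1: a common variable.} Let ${\cal X}$ contain the bounce abscissae of all the branches. For exit branches with $m$ bounces put
$$\rho=t,\qquad R=Q_m,\qquad M=m,$$
and let $F$ be the algebraic closure of $K$. For internal branches, use the abscissa $x$ of ${\bf r}=(x,z)$ as $x_{m+1}$ in (\ref{beta}), put
$$\rho=n(z),\qquad R=N_{m+1},\qquad M=m+1,$$
and let $F$ be the algebraic closure of $K(e^{i\gamma x})$.

Each branch satisfies $R(Z)=\rho$ with $R$ nonconstant. So Lemma 1 applies with $f=t$ or $f=(n,e^{i\gamma x})$, and $\rho$ is transcendental over $F$. In the internal case $e^{i\gamma x}$ is transcendental over $K$, so $\sin\beta_{m+1}$ shares no zero with the other sines. With Lemma 2, this shows that $R$ has degree $2M$ and $2M$ simple poles.

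{\em Step 2: flips exist.} The equation $R(T)=\rho$ is irreducible over $F(\rho)$. Its roots are power series in $1/\rho$, one centred at each pole of $R$. Embed the joint splitting field of these equations in $F((1/\rho))$, and let $\tau$ range over its Galois group.

If $\tau Z$ is centred at one of the $2l$ poles of $N_l$, then $\tau n_l=N_l(\tau Z)$ has degree $1$ in $\rho$. Otherwise it has degree $0$. The first case occurs for a fraction $l/M$ of all $\tau$. A relation as in (\ref{F}) makes the degrees at one bounce $\lambda$ times those at the other, so $\lambda=1$. Thus flips exist. Moreover, bounces with equal cosines have equal ratios $l/M$.

{\em Step 3: distinct branches have distinct sets of cosines.} Suppose two branches, one marked by a tilde, have the same set. They have the same $m$. There is only one branch with $m=0$, so let $m\geq1$. Step 2 gives $\cos x_l=\cos\tilde x_l$, hence $n_l=\tilde n_l$, for all $l$. The first leg descends, so (\ref{map}) gives $Z=\tilde Z$.

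As $Z$ is transcendental over $F$, we get $R=\tilde R$ and $N_l=\tilde N_l$ as rational functions. The finite nonzero zeros of $N_2$ (or of $Q_1$, for an exit branch with $m=1$) are $\pm e^{2i\alpha_1}$. Hence $e^{4i\alpha_1}=e^{4i\tilde\alpha_1}$. Since $\alpha_1$ is nonconstant, this excludes $\tilde x_1\equiv-x_1$, and leaves $\tilde x_1\equiv x_1$ modulo $2\pi$.

The rays are therefore translates by whole periods, which settles the exit case. In the internal case, $Q_m=\tilde Q_m$ and $R=\tilde R$ give $\beta_{m+1}=\tilde\beta_{m+1}$. The rays reach ${\bf r}$ in the same direction and coincide.

{\em Step 4: exit branches.} Let $\omega_j$ be the product (\ref{omega}) over all bounces of branch $j$. A flip moves $\omega_j$ or $\omega_j^2$ exactly when its cosine belongs to that branch. By Step 3, all the elements $\omega_j^{\pm1}$ are distinct.

If $\sum\nu_jX_j$ is constant, (\ref{exit}) gives $\prod_jZ_j^{\pm\nu_j}=Ce^{i\vartheta\sum\nu_j}$ with $C\in F$. Take norms to $F(t)$ from a finite extension containing all these functions. The norm of $e^{i\vartheta}$, a root of $T^2-2itT-1$, is constant. By (\ref{omega}), the product of the roots of $R_j(T)=t$ is an element of $F$ times $(t-s\omega_j)/(t-s/\omega_j)$. Thus
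$$\prod_j\left(\frac{t-s\omega_j}{t-s/\omega_j}\right)^{\pm P_j\nu_j}\in F$$
for some positive integers $P_j$. No zero can cancel a pole, so all $\nu_j$ vanish.

{\em Step 5: internal branches.} Put $Y=e^{i\eta_{m+1}}$, which is $Z^{\pm1}$ times an element of $F$. Write $s_m=U_1(Y)/U_2(Y)$, with $U_1,U_2$ even polynomials of degree $2m$. The minimal equation of $Y$ is
$$\rho(Y^2-1)U_2(Y)-2iYU_1(Y)=0,$$
and its $2m+2$ roots add up to $2is\,\omega^{\pm1}/\rho$.

If $\sum\nu_j\nabla S_j=0$, then $\sum\nu_jY_j=0$. Taking traces gives
$$\sum_j\frac{\nu_j}{m_j+1}\,\omega_j^{\pm1}=0 .$$
Among the branches with $\nu_j\neq0$, choose one with the most bounces. Apply the product of the operators $(1-{\rm flip})$ over its cosines. By Step 3 every other term is annihilated. What remains is a nonzero multiple of $\prod_l\sin2\alpha_l\not\equiv0$, a contradiction. $\square$

\medskip
The graded layer matters here. For a bare sinusoid, single-bounce rays come in pairs reflected at $x$ and $\pi-x$. Their phases, referred to the mean plane, add up to the linear function $\pi(s-t)$.

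\section{Full Wave Analysis: Results}

The electric field $E$ is normal to the $xz$ plane and vanishes on the mirror. With $k=a/\lambda_0$, it satisfies
\beq
\nabla^2E+(k+i\sigma)^2n^2E=0
\eeq
in the layer, where $\sigma\ge0$ is a fixed absorption rate. It joins in a $C^1$ way, at $z=0$, the vacuum field
\beq
E=e^{ik(sx-c_0z)}+\sum_p\Gamma_pe^{ik(t_px+c_pz)},\qquad t_p=s+p/k,\quad c_p=\sqrt{1-t_p^2},
\eeq
with ${\rm Im}\,c_p\geq0$. For propagating orders put $g_p=(kc_p/c_0)^{1/2}\Gamma_p$.

The geometrical-optics amplitudes of exit and internal branches are
\beq
B_j(t)^2=\frac{e^{-2\sigma L_j}}{2\pi}\left|\frac{dy_j}{dt}\right|,\qquad
A_j({\bf r})^2=e^{-2\sigma L_j}\,\frac{c_0}{n}\,|\nabla y_j| .
\eeq
Let $\Theta_j$ be independent uniform angles. Summing over all branches, define
\beq
G(t)=\sum_jB_j(t)e^{i\Theta_j},\qquad
\Psi_{\bf r}({\bf u})=\sum_jA_j({\bf r})e^{i\Theta_j+i\xi_j\cdot{\bf u}} .
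\label{laws}
\eeq
Convergence of fields below means convergence of finite-dimensional distributions.

\medskip\noindent{\bf Theorem 1.} {\em Fix any $n_f>1$, any $0<2b<h$, an admissible $\theta$ and $\sigma>0$. Let $k\to\infty$.

(a) If $p$ is uniform among the propagating orders, then $(t_p,g_p)$ converges in law to $(t,G(t))$, with $t$ uniform in $(-1,1)$.

(b) If ${\bf r}$ is uniform in an open subset of $D$, then the field ${\bf u}\mapsto E({\bf r}+{\bf u}/kn({\bf r}))$ converges in law to $\Psi_{\bf r}$, jointly with ${\bf r}$.

(c) For $\sigma=0$ and almost every $\theta$, statement (a) holds as $k\to\infty$ outside a set on which $\int dk/k$ is finite.}

\medskip
The law of $G(t)$ is that of Kluyver's random walk \cite{Kluyver}. With $I=\sum B_j^2$,
\beq
\langle e^{i\lambda\,{\rm Re}\,G}\rangle=\prod_jJ_0(\lambda B_j),\qquad
\langle|G|^4\rangle=2I^2-\sum_jB_j^4 .
\label{char}
\eeq
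It is rotation invariant, and has no atom at $0$ if $I>0$. So the phases of the $\Gamma_p$ become uniform in every sector reached by rays, as observed in \cite{Castaldi}.

The same formulas show that $G(t)$ and $\Psi_{\bf r}(0)$ are {\em never} Gaussian unless they vanish. Also, the autocorrelation $\sum A_j^2e^{i\xi_j\cdot{\bf u}}$ of $\Psi_{\bf r}$ is almost periodic, so it is not a nonzero multiple of $J_0(|{\bf u}|)$. The defect can nevertheless be small. Since $|J_0(x)-e^{-x^2/4}|\le Cx^4$,
\beq
\Big|\prod_jJ_0(\lambda B_j)-e^{-\lambda^2I/4}\Big|\le C\lambda^4I\max_jB_j^2 .
\label{clt}
\eeq
The analogous bound holds for linear combinations of values of $\Psi_{\bf r}$.

\medskip\noindent{\bf Theorem 2.} {\em Consider the laws (\ref{laws}) in the limit $\sigma\downarrow0$, with $\theta$ uniform. Put $\kappa=2bn_f$. Let $b\to0$ and $b/\gamma\to\infty$ at fixed $\kappa$, and then let $\kappa\to\infty$.

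(a) $G(t)$ converges to a circular Gaussian variable with $\langle|G|^2\rangle=1/2$, independent of $(\theta,t)$.

(b) Let ${\bf r}$ be uniform on the level $n=n_0$, and finally let $n_0\to\infty$. Then $\Psi_{\bf r}$ converges, jointly with $\theta$, to Berry's circular Gaussian field with covariance $\pi\cos\theta\,J_0(|{\bf u}-{\bf u}'|)$.}

\medskip\noindent{\bf The ray sum.} Let $0\le\chi(y)\le1$ be smooth and periodic. In each period, let it be supported in finitely many short intervals of regular rays on which $x_l$, $X$, $t$ and the leg directions $\phi$ have nonzero derivatives. By Lemma 2 and admissibility,
$$\delta_\chi=\frac1{2\pi}\int_0^{2\pi}(1-\chi)^2dy$$
can be made arbitrarily small.

We attach a wave $v$ to these rays by Maslov's construction \cite{Maslov}, which is explicit here. The lines of one leg are the stationary set in $\phi$ of a phase $S(w,\phi)=\gamma^{-1}{\rm Re}(we^{-i\phi})+S_0(\phi)$, whose stationary value is $sy+L$. The integral
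$$k^{1/2}\int q(\phi)e^{i(k+i\sigma)S(w,\phi)}d\phi$$
solves the wave equation exactly, including at caustics. It is $O(k^{-\infty})$ away from its lines, so within the layer it can be cut off around the leg.

Near the ends of a leg there is no caustic, and stationary phase gives a smooth amplitude times $e^{ikS_j}$. Choose the functions $q$ successively, so that the entering wave is $\chi e^{iksx}$ and the legs cancel on the mirror, both to leading order. Remove the remaining boundary errors by terms $k^{-1}a_ke^{ikS_j}$ with uniformly smooth $a_k$. By the eikonal equation, these leave a residual $O(1)$. Finally, sum over periods with the Floquet factor.

Let $\Lambda$ multiply the $p$-th Floquet coefficient by $c_p$. The wave $v$ vanishes on the mirror and is $O(k^{1/2})$. On $z=0$, with errors in $L^2$,
\beq
v=\chi e^{iksx}+v_+,\qquad
\partial_zv=ik\Lambda(v_+-\chi e^{iksx})+O(1),
\label{bc}
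\eeq
where $v_+$ is the bounded outgoing part. Denote its Floquet coefficients by $\Gamma_p^\chi$, and the norm of $L^2(D)$ by $\|\cdot\|$.

\medskip\noindent{\bf Lemma 3.} {\em Let $\sigma\geq0$. If $k\to\infty$ with $\|E\|^2=o(k)$, then}
\beq
\sum_{|t_p|<1}c_p|\Gamma_p-\Gamma_p^\chi|^2+\frac\sigma\pi\|n(E-v)\|^2\longrightarrow c_0\delta_\chi .
\label{err}
\eeq

\noindent{\em Proof.} The imaginary part of Green's identity for $E$ is the power balance
\beq
\sum_{|t_p|<1}c_p|\Gamma_p|^2+\frac\sigma\pi\|nE\|^2=c_0 ,
\label{bal}
\eeq
so $|\Gamma_0|\le1$. On $z=0$ we have $\partial_zE=ik\Lambda E-2ikc_0e^{iksx}$. The real part therefore gives $\|\nabla E\|^2\le k^2\|nE\|^2+8\pi k$. Since $E$ vanishes on the mirror, $\int_{z=0}|E|^2dx\le2\|E\|\,\|\nabla E\|=o(k^2)$.

Thus ${\cal E}=E-v$ has norm $o(k)$, both in $D$ and on $z=0$. Green's identity gives
$${\rm Im}\int_{z=0}\bar{\cal E}\,\partial_z{\cal E}\,dx=-2k\sigma\|n{\cal E}\|^2+o(k).$$
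On $z=0$ write ${\cal E}=f_-+f_+$, where $f_-=(1-\chi)e^{iksx}$ and $f_+$ has coefficients $\Gamma_p-\Gamma_p^\chi$. By (\ref{bc}), $\partial_z{\cal E}=ik\Lambda(f_+-f_-)+O(1)$.

A propagating order contributes $2\pi kc_p(|f_{+,p}|^2-|f_{-,p}|^2)$ to the left side. Evanescent orders contribute only cross terms, which are negligible because $f_{-,p}$ decays faster than any power of $p$. For the same reason $\sum c_p|f_{-,p}|^2\to c_0\delta_\chi$. Dividing by $2\pi k$ gives (\ref{err}). $\square$

\medskip\noindent{\bf Proof of Theorem 1.} For $\sigma>0$, (\ref{bal}) bounds $\|E\|$, so Lemma 3 applies.

For $\sigma=0$ we average over incident waves, in the spirit of \cite{DG}. The states $E/2\pi$, indexed by the incident wave vector, are delta-normalized orthogonal eigenfunctions of the Dirichlet operator $-n^{-2}\nabla^2$ in $L^2(n^2d{\bf r})$. This is the usual normalization of scattering states (cf.\ \cite{Wilcox}): a packet of them has the norm of its incident part. The heat kernel of this operator at time $\tau$ is at most $C/\tau$, by Nash's inequality \cite{Davies}. Bessel's inequality gives
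$$\iint e^{-\tau k^2}|E({\bf r})|^2\,k\,dk\,d\theta\le C/\tau .$$
Taking $\tau=4^{-N}$ on each range $2^N\le k\le2^{N+1}$ yields $\iint_{k>1}\|E\|^2k^{-3/2}dk\,d\theta<\infty$. So for almost every $\theta$ we have $\|E\|^2\le k^{1/2}$ outside a set with finite $\int dk/k$. Lemma 3 applies there.

By stationary phase, the normalized coefficients of $v_+$ are
$$g_p^\chi=\sum_j\chi(y_j)B_j(t_p)e^{ikW_j(t_p)+i\mu_j}+O(1/k),$$
with finitely many terms and constant Maslov phases $\mu_j$. Work on an interval where these branches are analytic, and let $\Phi=\sum\nu_jW_j$ be a nontrivial integer combination. By the Proposition, $\Phi''$ has only isolated zeros.

On a closed subinterval free of zeros, $p\mapsto k\Phi(s+p/k)$ has second derivative of exact order $1/k$. Van der Corput's second derivative test \cite{GK} then gives $\sum_pe^{ik\Phi(t_p)}=O(k^{1/2})$. By Weyl's criterion, the angles $kW_j(t_p)$ become independent and uniform, and independent of $t_p$.

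Inside the layer, the caustics of $v$ form a closed null set. On small disks avoiding them,
$$v({\bf r}+{\bf u}/kn)=\sum_j\chi(y_j)A_je^{ikS_j({\bf r})+i\mu_j+i\xi_j\cdot{\bf u}}+O(1/k).$$
By the Proposition and analyticity, $\sum\nu_j\nabla S_j\neq0$ almost everywhere. The Riemann--Lebesgue lemma and Weyl's criterion give the same conclusion for the angles $kS_j({\bf r})$.

This proves the theorem for $v$, with amplitudes $\chi B_j$ and $\chi A_j$. A change of variables along the rays gives
$$\int\sum_j(1-\chi)^2B_j^2\,dt\le\delta_\chi,\qquad
\int_Dn^2\sum_j(1-\chi)^2A_j^2\,d{\bf r}\le\frac{\pi c_0}{\sigma}\delta_\chi .$$
So the sums (\ref{laws}) converge in mean square, and differ from their truncations by $O(\delta_\chi)$ in mean square. By Lemma 3, the same bound holds in the limit for $g_p-g_p^\chi$ and, if $\sigma>0$, for $E-v$. The shift by ${\bf u}/kn$ is harmless, since its Jacobian tends to $1$. Letting $\delta_\chi\to0$ completes the proof. $\square$

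\medskip\noindent{\bf Proof of Theorem 2.} In the first limit $n_f\to\infty$ and $\gamma n_f\to0$. During any fixed number of bounces the $s_l$ stay bounded, so rays are almost vertical at the mirror. Equations (\ref{map}) give, with a $C^1$ error,
\beq
s_l=s_{l-1}+\kappa\sin x_l+o(1).
\label{kick}
\eeq
The ray leaves if $|s_l|<1$. If $|s_l|>1$, then $\gamma(x_{l+1}-x_l)=\pm\pi-\arcsin(s_l/n_l)-\arcsin(s_l/n_{l+1})$, whence
\beq
dx_{l+1}=(1+o(1))\,dx_l-\frac{2+o(1)}{\gamma n_f}\,ds_l .
\label{shear}
\eeq
This is an open standard map with a large kick parameter \cite{Chirikov}. We use the familiar decomposition into nearly horizontal curves.

Call an interval of $y$ an {\em $l$-cell} if, on it, $x_l$ sweeps one period, $ds_{l-1}/dx_l=o(1)$, and $dy/dx_l$ is constant up to a factor $1+o(1)$. The entry period is a $1$-cell. From an $l$-cell discard the points where $|\cos x_l|$, $||s_l|-1|$ or $||s_l|-n_0|$ is below $\delta$. They form a fraction $O(\sqrt\delta)+o(1)$.

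By (\ref{kick}) and (\ref{shear}), the retained part with $|s_l|>1$ splits into $(l+1)$-cells of relative length $O(\gamma n_f/\delta)$, up to a fraction $o(1)$. By induction, and letting $\delta\to0$ afterwards, $(s_l)$ converges to a random walk stopped on entering $(-1,1)$. Its steps are independent copies of $\kappa\sin\Theta$.

This walk is recurrent, since its steps have mean zero \cite{CFuchs}. Let $H(s',t)$ be the density of its first position in $(-1,1)$ at a positive time, starting from $s'$. Then $\int H(s',t)\,dt=1$. By reversal of paths, $H(s',s)$ is also the expected density of visits to $s'$ by the stopped walk from $s$. In particular $H$ is symmetric on $(-1,1)^2$.

As $\kappa\to\infty$, the first-step laws from any two bounded starting points merge in total variation. So $H(s',\cdot)$ approaches its average over starting points in $(-1,1)$, which equals $1/2$ by symmetry:
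\beq
\int_{-1}^1|H(s',t)-\tfrac12|\,dt\to0 .
\label{half}
\eeq

(a) Each cell contributes to $\sum_jB_j^2$ its relative length times the step density, with a vanishing relative error in $L^1$. The total flux is at most $1$ and $H(s,\cdot)$ has mass $1$, so discarded and long rays carry arbitrarily little. Hence $\sum_jB_j^2\to H(s,\cdot)$ in $L^1$.

Each retained ray with two or more bounces has $B_j\to0$, because its cell shrinks. Single-bounce rays carry a flux $O(1/\kappa)$. Now (\ref{half}) and (\ref{clt}) give (a).

(b) A leg with $|s_l|<n_0$ crosses the level $n_0$ upward, and also downward if $|s_l|>1$. Since $\gamma x+\eta$ is conserved, on the retained part of a cell the crossing abscissa satisfies
$$|dx/ds_l|\sim\gamma^{-1}(n_0^2-s_l^2)^{-1/2}\to\infty .$$
Successive rays of a cell through a given point are thus spaced by $2\pi|ds_l/dx|\to0$ in $s_l$. Their intensities are $A_j^2=c_0|dy/dx|/(n_0|\cos\eta|)\to0$.

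So the retained part of $\sum A_j^2\delta_{\eta_j}$ is a Riemann sum. Summed over $l\geq1$, it tends to
\beq
c_0H(n_0\sin\eta,s)\,d\eta,\qquad \eta_0<|\eta|\le\pi,\quad\eta_0=\arcsin(1/n_0).
\label{spec}
\eeq
The direct ray has $A_0^2=c_0(n_0^2-s^2)^{-1/2}$.

The ray map sends $dy\,ds$ to $dx\,ds_l$ and is injective. Hence the $x$-average of $\int\sum_jA_j^2\,d\theta$, over all rays, is at most $2\pi$; this also justifies the limit $\sigma\downarrow0$. The direct ray accounts for $2\eta_0$ and (\ref{spec}) for $2\pi-2\eta_0$. The remaining rays therefore have arbitrarily small mean intensity.

By (\ref{half}) and (\ref{clt}), $\Psi_{\bf r}$ tends to the direct wave plus a Gaussian field with spectral measure $\frac12c_0\,d\eta$ on $|\eta|>\eta_0$. As $n_0\to\infty$, both $A_0$ and $\eta_0$ vanish, and the covariance becomes $\pi c_0J_0$. $\square$

\section{Conclusions - Application Potential}

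For the coated sinusoid, the random phase hypothesis is a theorem at every geometry. Gaussian statistics need an additional property, namely that no ray dominates.

For diffusing coatings, Theorem 1 gives the whole distribution of the grating-lobe amplitudes from ray tracing alone. Theorem 2 identifies a regime of Rayleigh speckle with the Lambert power pattern $\frac12\cos\vartheta\,d\vartheta$. For absorbers, Lemma 3 shows that the reflected power fraction tends to $(2\pi)^{-1}\int_0^{2\pi}e^{-2\sigma L(y)}dy$.

Some questions remain open. The limits are iterated, and we have no rates of convergence. The internal law needs $\sigma>0$, however small, because we do not control tunnelling into guided rays in a strictly lossless layer. Finally, we do not know whether Gaussian statistics also emerge when $n_f\to\infty$ with the thickness and the corrugation held fixed.

\end{document}
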